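# A short proof of Alpeev's characterization of C\*-simplicity by Poisson boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpeev proved that a countable group is C\*-simple if and only if it acts essentially freely on the Poisson boundary of a generic (or generic symmetric) probability measure, and that otherwise the action is generically not essentially free. We deduce both halves from one elementary lemma, proved by compactness and a geometric series.

## 1. Introduction

Let $G$ be a countable group. Its reduced C\*-algebra $C_r^*(G)$ is generated by the left translation unitaries $u_g$ on $\ell^2(G)$. The canonical trace is $\tau(a)=\langle a\delta_e,\delta_e\rangle$. The group is *C\*-simple* if $C_r^*(G)$ is simple.

Throughout, $\mathcal P$ denotes either the set $\operatorname{Prob}(G)$ of all probability measures on $G$ or the subset of symmetric ones. In both cases $\mathcal P$ is convex and complete in the $\ell^1$ metric. A property holds for *generic* $\mu\in\mathcal P$ if it holds outside a countable union of nowhere dense sets. Each set $\{\mu:\mu(g)>0\}$ is open and dense in $\mathcal P$, so a generic measure has full support.

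We write $(B,\nu)$ for the Poisson boundary of $(G,\mu)$, and $G_b$ for the stabilizer of $b\in B$.

**Theorem** (Alpeev [2]).

**(a)** *If $G$ is C\*-simple, then for generic $\mu\in\mathcal P$ the action on $(B,\nu)$ is essentially free.*

**(b)** *Let $S\subset G$ be a finite set that meets every conjugate of some amenable subgroup $H$. Then for generic $\mu\in\mathcal P$ we have $G_b\cap S\neq\varnothing$ for almost every $b\in B$.*

**(c)** *The group $G$ is C\*-simple if and only if the action on $(B,\nu)$ is essentially free for generic $\mu\in\mathcal P$. It is not C\*-simple if and only if, for generic $\mu\in\mathcal P$, this action is not essentially free.*

### Previous work

Hartman and Kalantar [6] constructed, on every C\*-simple group, a measure for which $\tau$ is the only stationary state. They showed that the boundary action of such a measure is essentially free. Alpeev [1] constructed, on every other countable group, a measure whose boundary action is not essentially free. He then proved the generic statements in [2]. That is the only proof of the theorem I know of, and it is the one cited in the recent work [3].

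All these constructions follow the method of Kaimanovich–Vershik [7] and Rosenblatt [9]. For each half of the theorem, [2] builds an infinite sequence of measures by induction and mixes them with heavy-tailed weights. It then proves a decomposition lemma for high convolution powers of the mixture. Each half needs its own $G_\delta$ condition. Part (b) also needs a criterion of 0–2 law type, proved by martingale arguments on the path space.

### What is new

The contribution here is the proof. The lemma in Section 3 reduces genericity to a condition that can be checked with a **single averaging step**. That step is one Powers average for (a), and one almost invariant measure on $H$ for (b). The inductive constructions, the heavy tails, both decomposition lemmas and the 0–2 law criterion are no longer needed. The symmetric and general cases are proved together.

We use no result from [1], [2] or [6], but we do borrow ideas:

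- The geometric series identity (1) goes back to Willis [10]. See also [4] for such transformations of random walks.
- Averaging the states attached to stabilizers is the idea of Hartman and Kalantar [6].
- Moving an element of $S$ past an initial segment of the walk, so that it lands in $H$, is Alpeev's idea [1, 2].

## 2. Background

We use the following five facts. The original proof relies on the same background.

**(F1)** (Kennedy [8, Theorem 1.1].) If $G$ is not C\*-simple, then some finite set $S\subset G\setminus\{e\}$ meets every conjugate of some amenable subgroup.

**(F2)** (Powers averaging; Haagerup [5], Kennedy [8, Theorem 1.4].) Suppose $G$ is C\*-simple, $a\in C_r^*(G)$, $\tau(a)=0$ and $\varepsilon>0$. Then there is $\kappa\in\operatorname{Prob}(G)$ with $\|\sum_g\kappa(g)\,u_g^*au_g\|<\varepsilon$.

**(F3)** (Poisson formula; see [7].) Let $\mu$ have full support. Then $B$ is a standard Borel $G$-space, and $\nu$ is a probability measure with $\nu=\sum_g\mu(g)\,g\nu$. The Poisson transform
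$$\hat f(x)=\int_B f(xb)\,d\nu(b)$$
is a linear bijection from $L^\infty(B,\nu)$ onto the bounded *$\mu$-harmonic* functions, that is, those with $h(x)=\sum_g\mu(g)h(xg)$. Moreover, $\hat f\ge0$ if and only if $f\geq 0$ almost everywhere.

**(F4)** For $\mu$ of full support, almost every stabilizer $G_b$ is amenable. This is a classical consequence of Zimmer's work [11]. The appendix gives a direct proof from (F3).

**(F5)** (Reiter's condition.) If $H\le G$ is amenable, there are $\kappa_n\in\operatorname{Prob}(H)$ with $\|\delta_k*\kappa_n-\kappa_n\|_1\to0$ for all $k\in H$. Hence the vector states of $\sqrt{\kappa_n}\in\ell^2(G)$ converge to a state $\varphi_H$ on $C_r^*(G)$ with $\varphi_H(u_g)=1_H(g)$.

For $\kappa\in\operatorname{Prob}(G)$, put $\check\kappa(g)=\kappa(g^{-1})$. The measure $\kappa*\check\kappa$ is always symmetric.

## 3. The genericity lemma

Let $G$ act by linear isometries on a separable Banach space $E$, and hence on its dual $E^*$. For $\mu\in\operatorname{Prob}(G)$ and $v\in E^*$, put
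$$P_\mu v=\sum_g\mu(g)\,gv .$$
The operator $P_\mu$ is a contraction. It is an adjoint, so it is weak\* continuous. Also $P_{\rho*\lambda}=P_\rho P_\lambda$ and $\|P_\mu-P_{\mu'}\|\le\|\mu-\mu'\|_1$.

**Lemma.** *Let $K\subset E^\ast$ be weak\* compact, and assume:*

> $(\ast)$ *For every $\rho\in\operatorname{Prob}(G)$ there is a symmetric $\lambda\in\operatorname{Prob}(G)$ such that $P_\rho P_\lambda$ has no fixed point in $K$.*

*Then the set $N$ of those $\mu\in\mathcal P$ for which $P_\mu$ has a fixed point in $K$ is closed and nowhere dense.*

*Proof.* Let $\mu_n\in N$ converge to $\mu$, and choose $v_n=P_{\mu_n}v_n$ in $K$. Passing to a subsequence, we may assume that $v_n\to v\in K$ weak\*. Since $K$ is bounded,
$$\|v_n-P_\mu v_n\|\le\|\mu_n-\mu\|_1\|v_n\|\to0 .$$
Thus $v=P_\mu v$, and $N$ is closed.

Now take any $\mu\in\mathcal P$ and $0<t<1$. Apply $(\ast)$ to the probability measure
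$$\rho=\sum_{n\ge0}t(1-t)^n\mu^{*n}$$
to obtain $\lambda$, and put $\mu'=(1-t)\mu+t\lambda\in\mathcal P$. If $v=P_{\mu'}v$, then $(I-(1-t)P_\mu)v=tP_\lambda v$, so
$$v=t\,\bigl(I-(1-t)P_\mu\bigr)^{-1}P_\lambda v=P_\rho P_\lambda v. \tag{1}$$
By the choice of $\lambda$, this forces $v\notin K$. Hence $\mu'\notin N$. Since $\|\mu'-\mu\|_1\le2t$, the complement of $N$ is dense. ∎

In probabilistic terms, $\rho$ is the law of the $\mu'$-walk just before its first $\lambda$-step. This law does not depend on $\lambda$, so we can choose $\lambda$ after seeing it.

## 4. Proof of (a)

Take $E=C_r^*(G)$, with the dual action $(g\varphi)(a)=\varphi(u_g^*au_g)$. For $s\ne e$ and $m\ge1$, consider the weak\* compact set
$$K_{s,m}=\{\text{states }\varphi:\ |\varphi(u_s)|\ge1/m\}.$$

**Checking $(\ast)$.** Given $\rho$, the element $a=\sum_x\rho(x)u_{x^{-1}sx}$ has trace zero. By (F2) there is $\kappa$ such that $a'=\sum_g\kappa(g)u_g^*au_g$ has norm less than $1/m$. Put $\lambda=\kappa*\check\kappa$. For every state $\varphi$,
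$$|(P_\rho P_\lambda\varphi)(u_s)|=|(P_\kappa P_{\check\kappa}\varphi)(a)|=|(P_{\check\kappa}\varphi)(a')|<1/m .$$
So $P_\rho P_\lambda$ has no fixed point in $K_{s,m}$.

There are countably many pairs $(s,m)$. By the lemma, for generic $\mu$ every state fixed by $P_\mu$ vanishes on all $u_s$ with $s\neq e$, and therefore equals $\tau$.

**Passing to the boundary.** Fix such a $\mu$ with full support, and write $\operatorname{Fix}(s)=\{b\in B:sb=b\}$. By (F4) and (F5), we can form the state $\varphi=\int\varphi_{G_b}\,d\nu(b)$. It satisfies $\varphi(u_s)=\nu(\operatorname{Fix}(s))$ for all $s\in G$. Since $\operatorname{Fix}(g^{-1}sg)=g^{-1}\operatorname{Fix}(s)$, stationarity of $\nu$ gives
$$(P_\mu\varphi)(u_s)=\sum_g\mu(g)\,\nu\bigl(g^{-1}\operatorname{Fix}(s)\bigr)=\nu(\operatorname{Fix}(s))=\varphi(u_s).$$
Thus $P_\mu\varphi=\varphi$, and so $\varphi=\tau$. This says that $\nu(\operatorname{Fix}(s))=0$ for every $s\ne e$. ∎

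## 5. Proof of (b)

Take $E=\ell^1(G)$, with the dual action $(gh)(x)=h(xg)$ on $\ell^\infty(G)$. The fixed points of $P_\mu$ are now the bounded $\mu$-harmonic functions. Define
$$Dh(x)=h(x)-\sum_{s\in S}h(sx).$$
Left and right translations commute, so $D$ commutes with every $P_\rho$. For $g\in G$, consider the weak\* compact set
$$K_g=\{h:G\to[0,1]\ :\ Dh(g)\ge1/2\}.$$

**Checking $(\ast)$.** By hypothesis, for each $x\in G$ we can choose $s_x\in S$ and $k_x\in H$ with $s_xx=xk_x$. Take $\kappa_n$ from (F5), and put
$$\lambda_n=\kappa_n*\check\kappa_n,\qquad \varepsilon_n(x)=\|\delta_{k_x}*\lambda_n-\lambda_n\|_1 .$$
Then $\varepsilon_n(x)\le\|\delta_{k_x}*\kappa_n-\kappa_n\|_1$, so $0\le\varepsilon_n\le2$ and $\varepsilon_n\to0$ pointwise.

Let $h:G\to[0,1]$. Keeping only the term $s=s_x$ in the sum defining $D$, we get
$$DP_{\lambda_n}h(x)\le P_{\lambda_n}h(x)-P_{\lambda_n}h(xk_x)=\sum_y(\lambda_n-\delta_{k_x}*\lambda_n)(y)\,h(xy)\le\varepsilon_n(x).$$
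Therefore, for any $\rho\in\operatorname{Prob}(G)$,
$$DP_\rho P_{\lambda_n}h(g)=P_\rho DP_{\lambda_n}h(g)\le\sum_x\rho(x)\,\varepsilon_n(gx).$$
The right side does not depend on $h$, and it tends to $0$ by dominated convergence. Once it is below $1/2$, the operator $P_\rho P_{\lambda_n}$ has no fixed point in $K_g$.

Apply the lemma to each $K_g$. For generic $\mu$, every $\mu$-harmonic function $h:G\to[0,1]$ then satisfies $Dh<1/2$ on all of $G$.

**Passing to the boundary.** Fix such a $\mu$ with full support. For a Borel set $A\subset B$, put
$$f_A(b)=1_A(b)-\sum_{s\in S}1_A(sb).$$
Its Poisson transform is $D\widehat{1_A}$, which is less than $1/2$ everywhere. By (F3), $f_A\le1/2$ almost everywhere.

Let $\mathcal A$ be a countable algebra of Borel sets that separates the points of $B$. Suppose $G_b\cap S=\varnothing$. Then $b$ is not in the finite set $Sb$, so some $A\in\mathcal A$ contains $b$ and is disjoint from $Sb$. For this $A$ we have $f_A(b)=1$. All such points $b$ therefore lie in the null set $\bigcup_{A\in\mathcal A}\{f_A=1\}$. ∎

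## 6. Proof of (c)

If $G$ is C\*-simple, the action is generically essentially free by (a). If $G$ is not C\*-simple, apply (b) to the set $S\not\ni e$ given by (F1). Then, for generic $\mu$, almost every stabilizer is nontrivial. By Baire's theorem, a property and its negation cannot both be generic in $\mathcal P$. This gives both converse implications. ∎

## Appendix: proof of (F4)

We include the standard argument for completeness. Let $P_\mu$ act on $\ell^\infty(G)$ as in Section 5, and fix a Banach limit $\operatorname{LIM}$. For $f\in\ell^\infty(G)$, the function $x\mapsto\operatorname{LIM}_nP_\mu^nf(x)$ is bounded and $\mu$-harmonic. By (F3), it is the Poisson transform of a unique $\Phi f\in L^\infty(B,\nu)$. The map $\Phi$ is linear, positive and unital. For $k\in G$, it sends $x\mapsto f(kx)$ to $b\mapsto\Phi f(kb)$.

Suppose a subgroup $L$ fixes every point of a Borel set $A$ with $\nu(A)>0$. Then
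$$f\mapsto\frac1{\nu(A)}\int_A\Phi f\,d\nu$$
is a left $L$-invariant mean on $G$. Since $L$ acts freely on $G$, it is amenable.

There are only countably many finitely generated subgroups of $G$. So for almost every $b$, every finitely generated subgroup of $G_b$ is amenable, and hence $G_b$ is amenable. ∎

## References

1. A. Alpeev, *Non-C\*-simple groups admit non-free actions on their Poisson boundaries*, arXiv:2409.02013.
2. A. Alpeev, *A characterization of C\*-simplicity of countable groups via Poisson boundaries*, arXiv:2504.13017.
3. A. Cascioli, M. Gilabert Vio and E. Silva, *Stationary boundaries on the space of amenable subgroups and C\*-simplicity*, arXiv:2603.28228.
4. B. Forghani, *Transformations of random walks on groups via Markov stopping times*, arXiv:1209.4314.
5. U. Haagerup, *A new look at C\*-simplicity and the unique trace property of a group*, in Operator Algebras and Applications: The Abel Symposium 2015, Springer, 2016; arXiv:1509.05880.
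6. Y. Hartman and M. Kalantar, *Stationary C\*-dynamical systems*, J. Eur. Math. Soc. 25 (2023), no. 5; arXiv:1712.10133.
7. V. A. Kaimanovich and A. M. Vershik, *Random walks on discrete groups: boundary and entropy*, Ann. Probab. 11 (1983), 457–490.
8. M. Kennedy, *An intrinsic characterization of C\*-simplicity*, Ann. Sci. Éc. Norm. Supér. (4) 53 (2020), 1105–1119. Theorem numbers refer to arXiv:1509.01870.
9. J. Rosenblatt, *Ergodic and mixing random walks on locally compact groups*, Math. Ann. 257 (1981), 31–42.
10. G. A. Willis, *Probability measures on groups and some related ideals in group algebras*, J. Funct. Anal. 92 (1990), 202–263.
11. R. J. Zimmer, *Amenable ergodic group actions and an application to Poisson boundaries of random walks*, J. Funct. Anal. 27 (1978), 350–372.
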